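\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation}
\newtheorem*{utheorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Highly residually finite ascending HNN extensions\\ without an invariant series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $G$ have a series of normal subgroups whose factors are finite, polycyclic or free of finite rank, at most one of them being nonabelian free. We prove that every ascending HNN extension of $G$ is residually finite and has the same second cohomology as its profinite completion. The monomorphism need not preserve any series. As a consequence, we weaken the invariance hypothesis in a theorem of Lorensen on series with arbitrarily many free factors.
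\end{abstract}

\section{Introduction}

If $\phi:G\to G$ is a group monomorphism, let
$$G_{\phi}=\langle G,t\ |\ t^{-1}gt=\phi(g)\ \mbox{for all}\ g\in G\rangle$$
be the associated ascending HNN extension. We are interested in when $G_\phi$ is {\it highly residually finite} in the sense of K.~Lorensen \cite{lor}. A group has this property if it is residually finite and belongs to Serre's class $\mathcal A_2$, that is, its cohomology with finite coefficients agrees with that of its profinite completion up to dimension two. Equivalently, every extension of a finite group by it is residually finite.

Residual finiteness does not always pass from $G$ to $G_\phi$ \cite{sapwise}. It does so if $G$ is virtually polycyclic \cite{hsuwise,rhem} and, more generally, if $G$ is finitely generated and linear, by a theorem of A.~Borisov and M.~Sapir \cite{bs}. Lorensen [{\bf\ref{r:lor}}, Theorem 4.14] went beyond linear groups. He showed that $G_\phi$ is highly residually finite whenever $G$ has a series
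$$1=G_0\unlhd G_1\unlhd\cdots\unlhd G_r=G$$
with finite, polycyclic or finitely generated free factors, {\it provided that $\phi(G_i)\leq G_i$ for every $i$}. Such groups need not be linear \cite{fp}. The cohomological part of the conclusion has since been extended to all dimensions for free and for polycyclic base groups \cite{gjpz,lor2}.

The invariance hypothesis is what allows one to treat the factors one at a time, and it is a real restriction. Already a free-by-cyclic group can have a monomorphism no power of which preserves any series of this kind; an example appears in Section 5. For those groups that are known to be linear, such as hyperbolic free-by-cyclic groups \cite{hagenwise} and tubular groups \cite{wise}, one can fall back on \cite{bs}. Our aim is to remove the hypothesis altogether for the following class, for the whole of which we know of no linearity theorem.

\begin{definition}{\rm The class $\mathcal C$ consists of the groups $G$ having normal subgroups $Z\leq M$ such that $Z$ and $G/M$ are virtually polycyclic and $M/Z$ is free of finite rank.}
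\end{definition}

The idea is to replace the missing invariant series by an invariant tree. In Section 2 we show that, if $\phi$ induces a simplicial self-map of a $G$-tree, then $G_\phi$ acts on a limiting tree, and we derive a criterion for residual finiteness. Section 3 constructs such a tree for free-by-abelian groups with polynomially growing monodromy. Section 4 treats free-by-cyclic groups by means of relative hyperbolicity, and Section 5 passes to the whole of $\mathcal C$. The constructions draw on JSJ theory and on the trees of cylinders of V.~Guirardel and G.~Levitt \cite{glcyl,gl}, which N.~Andrew and A.~Martino \cite{am} have applied to automorphisms of free-by-cyclic groups. The outcome is the following result.

\begin{utheorem} Let
$$1=G_0\unlhd G_1\unlhd\cdots\unlhd G_r=G$$
be a series in which every factor $G_i/G_{i-1}$ belongs to $\mathcal C$. If $\phi:G\to G$ is a monomorphism with $\phi(G_i)\leq G_i$ for all $i$, then $G_\phi$ is highly residually finite. In particular, every ascending HNN extension of a group in $\mathcal C$ is highly residually finite.
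\end{utheorem}

Finite, polycyclic and finitely generated free groups lie in $\mathcal C$, so this contains Lorensen's theorem. For a series of the kind he considers whose terms are normal in $G$, it says that one invariant term between each two consecutive nonabelian free factors is enough. We have not been able to decide whether these remaining terms can also be dispensed with.

\begin{notation}{\rm We write $H\leq_fG$ if $H$ has finite index in $G$, and $H\leq_tG$ if $H$ is {\it topologically embedded}, meaning that the profinite topology of $G$ induces the full profinite topology on $H$. A subgroup is {\it separable} if it is closed in the profinite topology. For an abelian group $Z$, the subgroup of $k$th powers is $Z^k$. Trees are simplicial unless stated otherwise, actions are without inversion, and $G_x$ is the stabilizer of $x$. Results of \cite{lor} are numbered as in its first arXiv version.}
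\end{notation}

\section{Direct limits and trees}

In this section $G$ is finitely generated. We use without comment that every subgroup of finite index in $G$ contains a fully invariant one.

For an endomorphism $\phi$ of $G$, let $L(G,\phi)$ be the direct limit of $G\stackrel{\phi}{\to}G\stackrel{\phi}{\to}\cdots$. If $\phi$ is injective, this is the kernel $L=\bigcup_{n\geq0}t^nGt^{-n}$ of the degree map $G_\phi\to\mathbb Z$, which sends $t$ to $1$ and $G$ to $0$. Call $s\in G_\phi$ {\it positive} if $s=t^mg$ with $m>0$ and $g\in G$. Then $\phi_s(x)=s^{-1}xs$ defines a monomorphism of $G$, and $L=\bigcup_ns^nGs^{-n}$. If $S\leq G$ and $\phi_s(S)\leq S$, we put
$$L(S,s)=\bigcup_{n\geq0}s^nSs^{-n}\cong L(S,\phi_s).$$

\begin{definition}{\rm A finitely generated group $G$ has {\it property $\mathfrak L$} if $L(G,\phi)$ is residually finite for every monomorphism $\phi:G\to G$.}
\end{definition}

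\begin{lemma}\label{basic} Let $\phi$ be a monomorphism, $s$ a positive element and $S\leq G$ a finitely generated subgroup with $\phi_s(S)\leq S$.

(i) $G_\phi$ is residually finite if and only if $L$ is.

(ii) If $S\leq_fG$, then $L(S,s)\leq_fL$. If $\phi_s(G)\leq S$, then $L(S,s)=L$.

(iii) If $S\leq_tG$, then $L(S,s)\leq_tL$.

(iv) If $S$ is normal, $S\leq_tG$, and $L(S,s)$ and $L(G/S,\phi_s)$ are residually finite, then so is $L$.
\end{lemma}

\begin{proof} An ascending union of $k$-generator groups has only finitely many subgroups of each finite index. Hence every subgroup of finite index in $L$, or in $L(S,s)$, contains a characteristic one. If $V\leq_fL$ is characteristic, then $G_\phi/V$ is finite-by-cyclic, and (i) follows. Part (ii) is clear. For (iii), let $V\leq_fL(S,s)$ be characteristic, and choose a fully invariant $U\leq_fG$ with $U\cap S\leq V$. Then $L(U,s)\leq_fL$ and $L(U,s)\cap L(S,s)=L(U\cap S,s)\leq V$. Finally, (iv) follows from (iii), since $L/L(S,s)\cong L(G/S,\phi_s)$.
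\end{proof}

Parts (i) and (iv) are reformulations of [{\bf\ref{r:lor}}, Proposition 4.5, Lemma 4.6]. We shall need the Borisov--Sapir theorem in the following form.

\begin{lemma}\label{linear}{\rm (Borisov, Sapir \cite{bs})} If $G$ is linear, then $L(G,\phi)$ is residually finite for every endomorphism $\phi$.
\end{lemma}

\begin{proof} The injective case is proved in \cite{bs}. In general, the groups $G/{\rm Ker}\,\phi^n$ all embed in $G\leq{\rm GL}_m(k)$, and their representation varieties in ${\rm GL}_m(k)$ form a descending chain. By Hilbert's basis theorem the kernels stabilize. Thus $\phi$ is injective on some $\phi^n(G)$, and $L(G,\phi)\cong L(\phi^n(G),\phi)$.
\end{proof}

The next lemma provides two ways of showing that a subgroup of a direct limit is separable.

\begin{lemma}\label{sep} Let $\phi$ be a monomorphism, $s$ a positive element and $S\leq G$ a subgroup with $\phi_s(S)\leq S$.

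(i) Suppose $E\leq S$ and $\phi_s(E)\leq E$. If the direct limit of the double $S\ast_ES$ under the induced endomorphism is residually finite, then $L(E,s)$ is separable in $L(S,s)$.

(ii) Let $Z\leq S$ be free abelian of finite rank, with commensurator in $G$ equal to $C=C_G(Z)$. Suppose that $\phi_s(C)\leq C$ and that, for some $k\geq1$, we have $\phi_s^n(Z^k)\leq Z$ for all $n\geq0$. If $L(S,s)$ is residually finite, then $L(S\cap C,s)$ is separable in it.
\end{lemma}

\begin{proof} In (i), $L(E,s)$ is the equalizer of the two natural maps from $L(S,s)$ to the direct limit of the double. In (ii), each $\phi_s^n(Z^k)$ has finite index in $Z$, so its centralizer in $G$ is $C$. Hence $L(S\cap C,s)$ is the centralizer of $Z^k$ in $L(S,s)$.
\end{proof}

We now recall a version of the familiar criterion for the residual finiteness of a graph of groups.

\begin{lemma}\label{tree} Let a group $L$ act on a tree $X$, and give its subgroups the topology induced by the profinite topology of $L$. Suppose that every vertex stabilizer is Hausdorff, and that $L_e$ is closed in $L_v$ and $L_w$ for every edge $e=vw$ neither of whose endpoints is a leaf. Then $L$ is residually finite.
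\end{lemma}

\begin{proof} Nontrivial elliptic elements survive in finite quotients by hypothesis, so let $g$ be hyperbolic. Consider consecutive edges $e,e'$ of its axis, meeting at $v$. The elements of $L_v$ taking $e$ to $e'$ form a set that is empty or a coset of $L_e$; it is therefore closed in $L_v$ and misses $1$. There are finitely many such pairs modulo $\langle g\rangle$. Hence there is a normal $U\leq_fL$ such that no element of $U\cap L_v$ takes $e$ to $e'$, for any of them.

Let $U_0$ be generated by all the groups $U\cap L_v$. Then $X/U_0$ is a tree on which $U/U_0$ acts freely, so $L/U_0$ is virtually free. The axis of $g$ maps to $X/U_0$ without backtracking. Thus $g\notin U_0$, and $g$ survives in a finite quotient.
\end{proof}

\begin{definition}{\rm Let $T$ be a $G$-tree with finitely many orbits of edges, and let $\phi$ be a monomorphism. A {\it $\phi$-map} is a map $f$ from the vertex set of $T$ to itself that sends adjacent vertices to adjacent or equal ones and satisfies $f(gx)=\phi(g)f(x)$.}
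\end{definition}

Given a $\phi$-map, let $X$ be the direct limit of the simplicial maps $T\stackrel{f}{\to}T\stackrel{f}{\to}\cdots$, and let $j:T\to X$ be the map from the first term. Every closed path in $X$ comes from one of the terms, so $X$ is a tree. The group $G_\phi$ acts on $X$ in such a way that $j$ is $G$-equivariant, $jf=t^{-1}j$ and $X=\bigcup_nt^nj(T)$. For a positive element $s=t^mg$ put $f_s=g^{-1}f^m$. This is a $\phi_s$-map, and $jf_s=s^{-1}j$.

The number of $L$-orbits of vertices and oriented edges in $X$ is at most the number of $G$-orbits in $T$, and $t$ permutes these orbits. Hence each vertex or edge $x$ of $X$ is fixed by some element $s$ of positive degree. Given any such $s$, we may translate $x$ and conjugate $s$ by a sufficiently negative power of $t$, so as to arrange that
\begin{equation}\label{normal}
s\ \mbox{is positive},\qquad x=j(y),\qquad f_s\ \mbox{fixes}\ y\ \mbox{pointwise},
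\end{equation}
for a vertex or edge $y$ of $T$. An element $h\in L$ then fixes $x$ if and only if $s^{-n}hs^n\in G_y$ for large $n$. In other words,
\begin{equation}\label{stab} L_x=L(G_y,s).\end{equation}
Combining (\ref{stab}) with Lemmas \ref{basic}(iii) and \ref{tree}, we obtain our criterion.

\begin{proposition}\label{crit} Let $f$ be a $\phi$-map of a $G$-tree whose vertex stabilizers are finitely generated, are topologically embedded in $G$ and have property $\mathfrak L$. Suppose that $L(G_e,s)$ is separable in $L(G_v,s)$ and in $L(G_w,s)$ whenever $s$ is positive, $e=vw$ is an edge fixed pointwise by $f_s$, and neither $j(v)$ nor $j(w)$ is a leaf of $X$. Then $L(G,\phi)$ is residually finite.
\end{proposition}

\section{Free-by-abelian groups with polynomial monodromy}

\begin{definition}{\rm For $d\geq1$, a {\it $d$-bundle} is a group $G$ with a given normal subgroup $N$, its {\it fibre}, such that $N$ is free of finite rank and $G/N\cong\mathbb Z^d$. It is {\it polynomial} if every conjugacy class of $N$ grows polynomially under every element of $G$, and {\it exponential} otherwise. A polynomial bundle is {\it unipotent} if it acts unipotently on $H_1(N,\mathbb Z)$. A {\it sub-bundle} is a subgroup $S$ such that $S\cap N$ is finitely generated and $SN\leq_fG$.}
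\end{definition}

A sub-bundle is a $d$-bundle with fibre $S\cap N$, and it is polynomial if $G$ is. Bundles with abelian fibre are polycyclic, and so have property $\mathfrak L$ by Lemma \ref{linear}.

\begin{lemma}\label{sub} Let $G$ be a $d$-bundle with fibre $N$.

(i) Every sub-bundle is separable and topologically embedded.

(ii) If $Z\leq G$ and $Z\cap N=1$, then $C_N(Z)$ is finitely generated, and the commensurator of $Z$ is $C_G(Z_0)$ for some $Z_0\leq_fZ$.
\end{lemma}

\begin{proof} (i) Let $S$ be a sub-bundle and $g\notin S$. By M.~Hall's theorem applied to $S\cap N$, there is a characteristic $N_0\leq_fN$ with $g\notin N_0S$. Since $G/N_0$ is virtually polycyclic, all its subgroups are separable. Thus $S$ is separable. The same holds for its subgroups of finite index, so $S\leq_tG$.

(ii) The fixed subgroup of an automorphism of $N$ has rank at most that of $N$ \cite{bh}, and ascending chains of subgroups of bounded rank in $N$ stabilize \cite{takahasi}. Hence $C_N(z^{k!})$ is finitely generated and eventually constant in $k$, for each $z\in Z$. By Howson's theorem $C_N(Z)$ is finitely generated. The chain $C_N(Z^{k!})$ stabilizes, and therefore so does $C_G(Z^{k!})$. Finally, conjugate elements of $Z$ are equal, because $Z$ embeds in $G/N$. So every element commensurating $Z$ centralizes some $Z^{k!}$.
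\end{proof}

Suppose that $N$ is nonabelian and that $T$ is a minimal $G$-tree, not a point, in which $N$ fixes no edge. Being normal, $N$ acts minimally, and hence with finite quotient. Consequently,
\begin{equation}\label{onto}
G_xN\leq_fG\quad\mbox{for every vertex or edge $x$ of $T$.}
\end{equation}

\begin{definition}{\rm A minimal $G$-tree, possibly a point, is {\it admissible} if $N$ acts on it with trivial edge stabilizers.}
\end{definition}

By (\ref{onto}), a minimal tree is admissible if and only if its edge stabilizers are abelian of rank at most $d$, and they are then isomorphic to $\mathbb Z^d$. The vertex stabilizers of an admissible tree are sub-bundles. Their fibres are free factors of $N$, proper unless the tree is a point.

We use two results of M.~Bestvina, M.~Feighn and M.~Handel \cite{bfh2}. First, a polynomial bundle has a unipotent subgroup of finite index. Second, by their Kolchin theorem, a unipotent bundle with nonabelian fibre has an admissible tree that is not a point. The vertex stabilizers of this tree are again unipotent.

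\begin{lemma}\label{ell} If $T$ and $T'$ are admissible, then every edge stabilizer of $T$ is elliptic in $T'$.
\end{lemma}

\begin{proof} We may assume that neither tree is a point. Fix a vertex $v$ of $T$. For an oriented edge $e$, let $A(e)$ be the set of $n\in N$ such that $nv$ lies in the half-tree ahead of $e$. Since $N$ acts freely on the edges of $T$, only finitely many edges of the Cayley tree of $N$ leave $A(e)$, and a change of $v$ alters $A(e)$ by a finite set. Hence $A(e)$ determines a clopen subset $\partial e$ of the Cantor set $\partial N$, and $\partial(ge)=g\,\partial e$ for $g\in G$. By minimality, $\partial e$ and its complement are nonempty, and so infinite. We make the same definitions for $T'$.

Suppose that $z\in G_e$ is hyperbolic in $T'$. Let $e'$ be an edge of its axis, oriented in the direction of translation, and put $B_k=z^k\partial e'$. The sets $A(z^ke')$ decrease and have empty intersection. The edges leaving $A(z^ke')$ form a set whose diameter is bounded independently of $k$, because $T'/N$ is finite. It follows that the diameter of $B_k$ tends to $0$ as $k\to\infty$. Likewise, that of $\partial N\setminus B_k$ tends to $0$ as $k\to-\infty$.

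Thus some $B_k$ lies in $\partial e$ or in its complement, say the former. As $z$ preserves $\partial e$, all the $B_k$ lie in $\partial e$. Then $\partial N\setminus\partial e$ has at most one point, a contradiction. So every element of the finitely generated group $G_e$ is elliptic in $T'$, and hence so is $G_e$.
\end{proof}

\begin{proposition}\label{jsj} A $d$-bundle $G$ with nonabelian fibre has an admissible tree $T$ whose vertex stabilizers are elliptic in every admissible tree. If these stabilizers have property $\mathfrak L$, then so does $G$.
\end{proposition}

\begin{proof} Descending chains of free factor systems of $N$ are finite. Choose an admissible $T$ for which the system of nontrivial groups $N_v$ is minimal, and let $T'$ be admissible. By Lemma \ref{ell}, we can refine $T$ by replacing each vertex $v$ with a minimal $G_v$-subtree of $T'$. Our choice of $T$ forces every $N_v$ to be elliptic in $T'$. If $N_v\neq1$, its fixed point is unique and is fixed by $G_v$. If $N_v=1$, then $G_v$ contains an edge stabilizer with finite index. In either case $G_v$ is elliptic in $T'$.

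For the second assertion we may assume that $T$ is not a point. Let $\phi$ be a monomorphism of $G$. When $G$ acts on $T$ through $\phi$, the edge stabilizers are abelian of rank at most $d$. A minimal subtree is therefore admissible, and so $\phi(G_v)$ is elliptic in $T$ for every $v$.

For a subgroup $Z\cong\mathbb Z^d$ of $G$, let $Y(Z)$ be the set of points of $T$ fixed by some subgroup of finite index in $Z$. It is empty or a subtree. Call it a {\it cylinder} if it contains an edge; the stabilizers of its edges are then commensurable with $Z$. Each edge lies in exactly one cylinder. Hence we obtain a tree $T_c$ by taking as vertices the vertices and the cylinders of $T$, and joining $v$ to $Y$ when $v\in Y$. The stabilizer $G_Y$ of a cylinder $Y=Y(Z)$ is the commensurator of $Z$. By Lemma \ref{sub}(ii) we may shrink $Z$ so that $G_Y=C_G(Z)$. This is a sub-bundle containing $C_N(Z)\times Z$ with finite index, so it is linear.

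Define $f(v)$, equivariantly, to be a vertex of $T$ fixed by $\phi(G_v)$. For a cylinder $Y(Z)$, the set $Y(\phi(Z))$ is nonempty, and so it is a cylinder or a single vertex; let this be $f(Y(Z))$. If $v\in Y(Z)$, then $f(v)\in Y(\phi(Z))$. Thus $f$ is a $\phi$-map of $T_c$. The vertex stabilizers of $T_c$ satisfy the hypotheses of Proposition \ref{crit}, by Lemmas \ref{linear} and \ref{sub}(i).

Let $e$ be an edge of $T_c$ joining $v$ to $Y=Y(Z)$ and fixed by $f_s$. Since $Y/G_Y$ is finite, we may shrink $Z$ further so that it acts trivially on $Y$. Every $\phi_s^n(Z)$ is commensurable with $Z$, and so has finite image in the virtually free group $G_Y/Z$. These images have bounded order. Hence Lemma \ref{sep}(ii) applies, and $L(G_e,s)$ is separable in $L(G_v,s)$.

Next, $G_Y/Z$ acts on $Y$ with finite edge stabilizers, and $G_e/Z$ is a vertex stabilizer. Therefore $(G_Y\ast_{G_e}G_Y)/Z$ is the fundamental group of a finite graph of virtually free groups with finite edge groups, and so is virtually free. The double $G_Y\ast_{G_e}G_Y$ is then virtually the direct product of $Z$ and a free group, and hence linear. By Lemmas \ref{linear} and \ref{sep}(i), $L(G_e,s)$ is separable in $L(G_Y,s)$. Proposition \ref{crit} completes the proof.
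\end{proof}

\begin{theorem}\label{poly} Every polynomial bundle has property $\mathfrak L$.
\end{theorem}

\begin{proof} By Lemma \ref{basic}(ii), it is enough to treat the sub-bundles $G$ of a unipotent bundle $H$. We induct on the rank of the fibre of $H$, and we may assume that $G$ has nonabelian fibre. Let $T_0$ be an admissible $H$-tree that is not a point, and let $T$ be the $G$-tree of Proposition \ref{jsj}. A minimal $G$-subtree of $T_0$ is admissible. So each vertex stabilizer of $T$ is a sub-bundle of a vertex stabilizer of $T_0$, and has property $\mathfrak L$ by induction. Now apply Proposition \ref{jsj}.
\end{proof}

\section{Free-by-cyclic groups}

Let $D$ be an exponential $1$-bundle with fibre $N$. The polynomially growing conjugacy classes of $N$ are those that meet a canonical finite family of finitely generated malnormal subgroups \cite{levitt}. The normalizers in $D$ of these subgroups are polynomial sub-bundles, and $D$ is hyperbolic relative to them \cite{dl,gaulus,ghosh}. A subgroup of $D$ is {\it elementary} if it is cyclic or parabolic; neither $D$ nor $N$ is elementary.

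Since $D$ is torsion-free, the following standard facts hold. Every nontrivial elementary subgroup lies in a unique maximal one, and the maximal ones are malnormal. A nonelementary subgroup contains a nonabelian free group and has trivial centralizer.

For $d=1$, the next lemma reflects the thickness of polynomial mapping tori \cite{hagen}. The general case is needed in Section 5.

\begin{lemma}\label{thick} Let $G$ be a $d$-bundle and $D$ an exponential $1$-bundle with the same fibre, such that $D\leq G$ and $G/D\cong\mathbb Z^{d-1}$. If $S\leq G$ is isomorphic to a polynomial $d$-bundle, then $S\cap D$ is a nontrivial elementary subgroup of $D$.
\end{lemma}

\begin{proof} As $G/N$ is abelian, $G$ permutes the maximal elementary subgroups of $D$. Passing to a subgroup of finite index, we may take $S$ to be unipotent, and we induct on the rank of its fibre. If the fibre is abelian, then $S$ is polycyclic of Hirsch length at least $d$, and the claim follows. Otherwise $S$ has an admissible tree that is not a point. By induction, for each vertex or edge $x$, the group $S_x\cap D$ is a nontrivial subgroup of a unique maximal elementary subgroup $M_x$. Incident vertices and edges give the same subgroup, so $M_x=M$ is independent of $x$. Then $S$ normalizes $M$, and $S\cap D\leq M$.
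\end{proof}

\begin{lemma}\label{type} Let $\rho:D'\to D$ be a monomorphism of exponential $1$-bundles. A subgroup of $D'$ is elementary if and only if its image is. Moreover, parabolic subgroups have parabolic images.
\end{lemma}

\begin{proof} By Lemma \ref{thick}, the image of a maximal parabolic subgroup is elementary. It is not cyclic, so it is parabolic. It remains to show that $\rho^{-1}(P)$ is elementary for each maximal parabolic $P\leq D$.

Put $H=\rho(D')$ and $U=H\cap N$. Since $H$ is not free, $H/U\cong\mathbb Z$. We claim that $U$ is finitely generated (compare \cite{fh}). Indeed, $H$ has a finite two-dimensional classifying space of Euler characteristic $0$. The ranks of the $\mathbb Q[H/U]$-modules $H_i(U,\mathbb Q)$ therefore have alternating sum $0$, and they vanish for $i\neq1$ because $U$ is free. So $H_1(U,\mathbb Q)$ is a finitely generated torsion module. It is thus finite-dimensional, proving the claim.

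If $U\cap P=1$, then $H\cap P$ is cyclic. Suppose that $U\cap P\neq1$. The conjugates of $P$ form finitely many $N$-orbits. Because $U$ and $N\cap P$ are finitely generated subgroups of a free group, the conjugates of $P$ meeting $U$ nontrivially form finitely many $U$-orbits, and $U\cap P$ is finitely generated. These orbits are permuted by $H$, so $H\cap P\not\leq U$. Hence $H\cap P$ is a sub-bundle of $P$, and is polynomial. By Lemma \ref{thick}, $\rho^{-1}(P)$ is elementary.
\end{proof}

\begin{proposition}\label{can} An exponential $1$-bundle $D$ acts on a bipartite tree $T$, with vertex set $V_0\sqcup V_1$ and finitely many orbits of edges, that is invariant under ${\rm Aut}(D)$ and has the following properties.

(i) The stabilizers of the vertices in $V_1$ are pairwise distinct maximal elementary subgroups, and they include all maximal parabolic subgroups.

(ii) No vertex or edge stabilizer is contained in $N$.

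(iii) The stabilizer $R$ of a vertex in $V_0$ is nonelementary, finitely generated and relatively quasiconvex. It is elliptic in every $D$-tree with elementary edge stabilizers in which the parabolic subgroups are elliptic. Only finitely many outer automorphisms of $R$ extend to $D$.

(iv) If every admissible $D$-tree is a point, then every edge stabilizer of $T$ is parabolic.
\end{proposition}

\begin{proof} By (\ref{onto}), $D$ is not a nontrivial free product. By Lemma \ref{type}, its automorphisms preserve the peripheral structure. Take the canonical JSJ tree over elementary subgroups relative to the parabolic subgroups [{\bf\ref{r:gl}}, Sections 3 and 4]. It is minimal, bipartite and invariant, and the stabilizers in $V_1$ are distinct maximal elementary subgroups. A vertex in $V_0$ is either rigid, in which case (iii) holds, or quadratically hanging.

The second possibility does not occur. Such a vertex has cyclic incident edge groups, so collapsing all edges outside the orbit of its star gives an admissible tree. Its stabilizer would then be both a $1$-bundle and the fundamental group of a compact surface of negative Euler characteristic.

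Property (ii) follows from (\ref{onto}), and (iv) holds because an edge with cyclic stabilizer yields a nontrivial admissible tree. Finally, a maximal parabolic subgroup that fixes no vertex of $V_1$ fixes a unique vertex of $V_0$. Attaching a leaf there for each such subgroup gives (i).
\end{proof}

The edge stabilizers of this tree need not be sub-bundles, so Lemma \ref{sub} gives no control over them. The following construction replaces them by centralizers. It will be used twice.

\begin{lemma}\label{cent} Let $K\unlhd\Delta$ with $\Delta/K$ free abelian of finite rank. Let $\Delta$ act on a bipartite tree, preserving the two vertex classes $V_0$ and $V_1$, with finitely many orbits of edges. Assume that

(a) $K_e\neq1$ for every edge $e$, and no nontrivial element of $K$ fixes two vertices of $V_1$;

(b) for each $v\in V_0$, the centralizer $C_v$ of $K_v$ in $\Delta_v$ meets $K$ trivially, and its image in $\Delta/K$ contains $(\Delta/K)^m$, where $m\geq1$ is independent of $v$.

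Let $Z_v$ be the preimage of $(\Delta/K)^m$ in $C_v$, and identify $v,v'\in V_0$ whenever $Z_v=Z_{v'}$. The resulting simplicial graph $T^*$, with vertex set $\{Z_v\}\sqcup V_1$, is a tree. The stabilizer of a vertex $Z=Z_v$ is $C_\Delta(Z)$, and the group $Z$ fixes all its neighbours. If $g\in\Delta$ fixes $Z$ and two of its neighbours, then $g^m\in Z$.
\end{lemma}

\begin{proof} If $w$ is adjacent to $v\in V_0$, then $w$ is the only vertex of $V_1$ fixed by $K_v\cap K_w$. Hence $Z_v$ fixes $w$. Suppose that $Z_v=Z_{v'}$ and that $u\in V_0$ lies strictly between $v$ and $v'$. Given $z\in Z_v$, let $z'\in Z_u$ have the same image in $\Delta/K$. Then $z^{-1}z'\in K$ fixes two neighbours of $u$, so $z=z'$. Thus $Z_u=Z_v$.

It follows that the stars of the vertices $v$ with $Z_v=Z$ make up a subtree, and every edge lies in exactly one of these subtrees. We obtain $T^*$ by replacing each of them by the star on its vertices in $V_1$, so $T^*$ is a tree. Since $Z$ embeds in the abelian group $\Delta/K$, its normalizer is its centralizer. Lastly, if $g$ is as stated, write $g^m=zy$ with $z\in Z$ and $y\in K$. Then $y$ fixes two vertices of $V_1$, so $y=1$.
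\end{proof}

\begin{theorem}\label{one} Every $1$-bundle has property $\mathfrak L$.
\end{theorem}

\begin{proof} We induct on the rank of the fibre of the bundle $G$. By Theorem \ref{poly} we may assume that $G$ is exponential. If some admissible tree is not a point, then the vertex stabilizers in Proposition \ref{jsj} have fibres of smaller rank, and we are done. So assume otherwise. Let $T$ be the tree of Proposition \ref{can}, whose edge stabilizers are now parabolic, and let $\phi$ be a monomorphism.

By Lemma \ref{type}, the action on $T$ through $\phi$ has elementary edge stabilizers, and parabolic subgroups are elliptic for it. Thus, for $v\in V_0$, the nonelementary group $\phi(G_v)$ fixes a unique vertex $f(v)\in V_0$. For $w\in V_1$, let $f(w)\in V_1$ be the vertex whose stabilizer contains $\phi(G_w)$. If $v$ and $w$ are adjacent, then $f(v)$ and $f(w)$ are fixed by a common nontrivial element, and so are adjacent. Hence $f$ is a $\phi$-map preserving $V_0$ and $V_1$. The limiting tree $X$ is bipartite, and $\Delta=G_\phi$ and $K=L$ satisfy condition (a) of Lemma \ref{cent}.

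To verify (b), take a vertex $j(v)$ with $v\in V_0$ and $f_s(v)=v$, as in (\ref{normal}), and put $R=G_v$. We claim that two of the maps $\phi_s^n:R\to G$ are conjugate in $G$. This is the argument of Paulin and Rips--Sela \cite{rs}. If the maps are pairwise nonconjugate, then [{\bf\ref{r:besz}}, Theorem 1.2] provides a nontrivial action of $R$ on an $\mathbb R$-tree, obtained as a limit of rescaled actions on a cusped hyperbolic space for $G$. The proof of that theorem shows that each finitely generated subgroup of an arc stabilizer has elementary image under some $\phi_s^n$. By Lemma \ref{type}, arc stabilizers are elementary. Parabolic elements of $R$ have parabolic images, and so are elliptic in the limit.

Now $R$ is hyperbolic relative to its nontrivial intersections with maximal parabolic subgroups. These are finitely generated, hence elliptic in the $\mathbb R$-tree, and they are the stabilizers of the edges at $v$. By [{\bf\ref{r:gl}}, Section 9], a relatively hyperbolic group acting nontrivially on an $\mathbb R$-tree with elementary arc stabilizers and elliptic, finitely generated peripheral subgroups splits over an elementary subgroup relative to them. Refining $T$ by such a splitting of $R$ contradicts Proposition \ref{can}(iii). The claim follows.

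Thus there are $a<b$ and $g\in G$ with $\phi_s^b(x)=g^{-1}\phi_s^a(x)g$ for all $x\in R$. The element $s'=s^bg^{-1}s^{-a}$ has positive degree and centralizes $R$. It fixes $j(v)$, which is the only vertex of $X$ fixed by $R$. By Lemma \ref{type}, a nonelementary subgroup of $G$ has trivial centralizer in $L$. Both $s'$ and $s^{-1}s's$ centralize $s^{-1}Rs$ and they have the same degree, so they are equal. Therefore $s'$ centralizes $L(R,s)=L_{j(v)}$. As there are finitely many orbits of vertices, (b) holds for some $m$.

We apply Lemma \ref{tree} to the action of $L$ on the tree $X^*$ given by Lemma \ref{cent}. Let $w$ be a vertex of type $V_1$. By (\ref{stab}), Theorem \ref{poly} and Lemmas \ref{basic}(iii) and \ref{sub}(i), the group $L_w$ is residually finite and topologically embedded in $L$. If $\langle s\rangle$ is a neighbour of $w$, where $s$ has degree $m$, then the edge between them has stabilizer $C_{L_w}(s)$. This is the fixed subgroup of an automorphism of $L_w$, and so is closed.

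It remains to consider the vertex $\langle s\rangle$. Using (\ref{normal}), we may assume that $s$ is positive and that a given neighbour $w$ has $L_w=L(P,s)$, with $P\leq G$ maximal parabolic. The stabilizer of $\langle s\rangle$ is $C_L(s)$, which lies in $G$ because $L=\bigcup_ns^nGs^{-n}$. Let $x\in C_L(s)$, and let $U\leq_fG$ be fully invariant. Since $\phi_s(x)=x$, we have
$$x\in L(U,s)\ \Longrightarrow\ x\in U,\qquad x\in L(U,s)L_w\ \Longrightarrow\ x\in UP.$$
As $G$ is residually finite and $P$ is separable, $C_L(s)$ is Hausdorff and $C_L(s)\cap L_w$ is closed in it. Hence $L$ is residually finite.
\end{proof}

\begin{corollary}\label{maxel} Let $\phi$ be a monomorphism of an exponential $1$-bundle $G$, and let $M$ be a maximal elementary subgroup with $\phi(M)\leq M$. Then $L(M,\phi)$ is separable in $L(G,\phi)$.
\end{corollary}

\begin{proof} If $M$ is cyclic, then $L(M,\phi)$ is the centralizer of $M$ in the residually finite group $L(G,\phi)$. Suppose that $M$ is parabolic. By Hall's theorem, $M\cap N$ is a free factor of some $N_0\leq_fN$. Replacing $N_0$ by the intersection of its finitely many $M$-conjugates, we may assume that $M$ normalizes it. The group $H=\bigcap_{n\geq0}\phi^{-n}(N_0M)$ has finite index in $G$, contains $M$ and satisfies $\phi(H)\leq H$. Moreover, $H=(H\cap N)M$, and $M\cap N$ is a free factor of $H\cap N$. Hence $H\ast_MH$ is a $1$-bundle. By Lemma \ref{type}, $\phi^{-1}(M)=M$, so the endomorphism induced on this double is injective. Theorem \ref{one} and Lemma \ref{sep}(i) show that $L(M,\phi)$ is separable in $L(H,\phi)\leq_fL(G,\phi)$.
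\end{proof}

\section{Ascending HNN extensions of groups in $\mathcal C$}

We require two facts from \cite{lor}. A group having a finite subnormal series with finite, polycyclic or finitely generated free factors is highly residually finite, and each term of the series is topologically embedded [{\bf\ref{r:lor}}, Proposition 2.4, Corollary 2.11]. Also, if $G$ is finitely generated and highly residually finite and $G_\phi$ is residually finite, then $G_\phi$ is highly residually finite [{\bf\ref{r:lor}}, Propositions 4.5, 4.7].

Let $G\in\mathcal C$, with $Z\leq M$ as in the definition and $N=M/Z$. The image of $G$ in ${\rm Out}(N)$ is virtually solvable, and hence virtually free abelian of finite rank \cite{bfh3}. We call this rank the {\it monodromy rank} of $G$, with respect to $Z$ and $M$.

\begin{lemma}\label{red} Let $r\geq0$. If all $d$-bundles with $1\leq d\leq r$ have property $\mathfrak L$, then so do all groups in $\mathcal C$ of monodromy rank at most $r$.
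\end{lemma}

\begin{proof} We induct on $r$. Let $G$ have monodromy rank $r$, and let $\phi$ be a monomorphism. If $N$ is abelian, then $G$ is virtually polycyclic, so assume that it is not. Let $\alpha:G\to{\rm Aut}(N)$ be the action; its kernel $C$ is virtually polycyclic. Passing to a fully invariant subgroup of finite index, we may assume that $B=\alpha(G)$ is free, if $r=0$, or an $r$-bundle. In either case $F=B\cap{\rm Inn}(N)$ has finite index in ${\rm Inn}(N)$, and $B/F\cong\mathbb Z^r$.

Suppose first that $\phi(C)\leq C$. The image of $\phi^{-1}(C)$ in $B$ is a virtually polycyclic normal subgroup. It meets $F$ trivially, so it centralizes $F$ and is trivial. Hence $\phi$ induces a monomorphism of $B$, and Lemmas \ref{basic}(iv) and \ref{linear} apply.

Otherwise $A=\alpha\phi(C)$ is a nontrivial, virtually polycyclic normal subgroup of $H=\alpha\phi(G)$. The free group $H\cap F$ is nonabelian, since $G$ is not virtually polycyclic. Hence $A\cap F=1$, which forces $r>0$, and $[A,H]\leq A\cap F=1$. Choose $a\in A$ with $a\neq1$, and put $S=\alpha^{-1}(C_B(a))$. Then $\phi(G)\leq S$, so $L(S,\phi)=L(G,\phi)$. By Lemma \ref{sub}(ii), $S$ lies in $\mathcal C$, with free section $C_F(a)$. The element $a$ has infinite order in $B/F$ and acts trivially on this section. So $S$ has monodromy rank less than $r$, and induction applies.
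\end{proof}

Next we single out a generic direction in a bundle; compare \cite{fhab}.

\begin{lemma}\label{gen} Let $G$ be a $d$-bundle with fibre $N$. There is a primitive element $\theta\in G/N$ such that each conjugacy class of $N$ growing polynomially under $\theta$ does so under every element of $G/N$.
\end{lemma}

\begin{proof} For $\alpha\in G/N$, let $\Pi(\alpha)$ be the set of classes growing polynomially under $\alpha$. It is invariant under $G/N$ and unchanged when $\alpha$ is replaced by a nonzero power. Write $\|x\|$ for cyclically reduced length. By \cite{levitt}, there is $\lambda>1$ such that $\|\alpha^nx\|\geq c_x\lambda^n$, with $c_x>0$, for each $x\notin\Pi(\alpha)$. Also, $\Pi(\alpha)$ is carried by finitely many finitely generated subgroups on which a power of $\alpha$ and its inverse grow polynomially. So there is a polynomial $p$ with
\begin{equation}\label{pbound}
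\|\alpha^{\pm n}x\|\leq p(n)\|x\|\qquad\mbox{for all $x\in\Pi(\alpha)$ and $n\geq0$.}
\end{equation}

Given $\beta\in G/N$, choose $c$ with $\|\beta^{-1}x\|\leq c\|x\|$ for all $x$, and $k$ with $\lambda^k>c$. If $x\notin\Pi(\alpha)$, then $\|(\alpha^k\beta)^nx\|\geq c_x(\lambda^k/c)^n$. If $x\in\Pi(\alpha)\setminus\Pi(\beta)$, then $\|(\alpha^k\beta)^nx\|\geq\|\beta^nx\|/p(kn)$. Therefore $\Pi(\alpha^k\beta)\subseteq\Pi(\alpha)\cap\Pi(\beta)$.

Repeating this step, we find $\theta$ with $\Pi(\theta)\subseteq\bigcap_i\Pi(\alpha_i)$, where $\alpha_1,\dots,\alpha_d$ is a basis of $G/N$. By (\ref{pbound}), the classes in this intersection grow polynomially under every product of powers of the $\alpha_i$. Finally, replace $\theta$ by a primitive root, or by any primitive element if $\theta$ is trivial.
\end{proof}

\begin{theorem}\label{all} Every $d$-bundle has property $\mathfrak L$.
\end{theorem}

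\begin{proof} By Theorems \ref{poly} and \ref{one}, we may assume that the bundle $G$ is exponential and that $d\geq2$. Let $D$ be the preimage of $\langle\theta\rangle$, with $\theta$ as in Lemma \ref{gen}. Then $D$ is an exponential $1$-bundle, and $G/D\cong\mathbb Z^{d-1}$.

{\it The tree.} The group $G$ acts on the tree of Proposition \ref{can} for $D$. For $v\in V_0$, the stabilizer $G_v$ has finite image in ${\rm Out}(D_v)$ and image of finite index in $G/D$. Hence Lemma \ref{cent} applies with $\Delta=G$ and $K=D$. By Lemma \ref{sub}(ii) and the finiteness of the number of orbits, all the groups $C_{v'}$ commensurable with a given $C_v$ share a subgroup of finite index. We may therefore choose $m$ so that commensurable groups $Z_v$ are equal. Let $T^*$ be the resulting tree.

The stabilizer of a vertex $Z$ of $T^*$ is $G_Z=C_G(Z)$, and this is also the commensurator of $Z\cong\mathbb Z^{d-1}$. It contains $C_D(Z)\times Z$ with finite index. Here $C_D(Z)$ contains some $D_v$ with $v\in V_0$. By Lemma \ref{sub}(ii), Proposition \ref{can}(ii) and Lemma \ref{thick}, it is an exponential $1$-bundle. Thus $G_Z$ is a sub-bundle of monodromy rank one, and it has property $\mathfrak L$ by Theorem \ref{one} and Lemma \ref{red}.

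For $w\in V_1$, the group $G_w$ is a sub-bundle whose fibre is trivial or parabolic in $D$. By the choice of $\theta$ it is polynomial, and so it has property $\mathfrak L$ as well. The stabilizer of an edge $Zw$ contains $Z$ and a nontrivial element of $C_D(Z)$, and hence a copy of $\mathbb Z^d$.

{\it The map.} Let $\phi$ be a monomorphism. We first show that $\phi(G_Z)$ is elliptic in $T^*$. If not, it contains a hyperbolic element $h$. Suppose that its central subgroup $\phi(Z)$ contains a hyperbolic element. Then $\phi(G_Z)$ preserves a line, and the kernel of its action on that line meets $D$ trivially. This makes $G_Z$ solvable, which it is not. So $\phi(Z)$ consists of elliptic elements commuting with $h$, and it fixes the axis of $h$ pointwise. The axis passes through two distinct vertices $Z_1$ and $Z_2$, and Lemma \ref{cent} gives $\phi(Z)^m\leq Z_1\cap Z_2$. Then $Z_1$ and $Z_2$ are commensurable, a contradiction. We may thus choose $f(Z)$, equivariantly, to be a vertex fixed by $\phi(G_Z)$.

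Let $w\in V_1$. By Lemma \ref{thick}, $\phi(G_w)\cap D$ is a nontrivial subgroup of a unique maximal elementary subgroup $M$ of $D$, which $\phi(G_w)$ normalizes. For each neighbour $Z$ of $w$, the group $\phi(G_w\cap G_Z)$ contains $\mathbb Z^d$ and so meets $D$ nontrivially. Hence $f(Z)$ is fixed by a nontrivial element of $M$. If $M=D_{w'}$ with $w'\in V_1$, put $f(w)=w'$. No nontrivial element of $D$ fixes two vertices of $V_1$, so $f(Z)$ is adjacent or equal to $w'$. Otherwise $M$ is cyclic, and its nontrivial elements fix no vertex of $V_1$. They then all fix one and the same vertex, and no other. We take this to be $f(w)$, so that $f(Z)=f(w)$. Thus $f$ is a $\phi$-map.

{\it Separability.} Let $e=Zw$ be an edge fixed by $f_s$, where $j(Z)$ is not a leaf. Translating a second edge at $j(Z)$ by a large power of $s^{-1}$, we find an edge $e'$ of $T^*$ at $Z$ such that $f_s^n(e')$ is an edge different from $e$ for all $n\geq0$. The group $Z$ fixes $e$ and $e'$, so $\phi_s^n(Z)$ fixes $e$ and $f_s^n(e')$. By Lemma \ref{cent},
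\begin{equation}\label{power}
\phi_s^n(Z^m)\leq Z\qquad\mbox{for all $n\geq0$.}
\end{equation}
Lemma \ref{sep}(ii) now shows that $L(G_e,s)$ is separable in $L(G_w,s)$.

For the other endpoint, choose a fully invariant $S\leq_fG_Z$ contained in $C_D(Z)\times Z$. Let $H\leq_fC_D(Z)$ be its projection to the first factor, so that $H\cong S/(S\cap Z)$. Since $H$ is torsion-free, (\ref{power}) shows that $\phi_s$ maps $S\cap Z$ onto a subgroup of finite index in itself. For the same reason, it induces a monomorphism $\psi$ of $H$. The group $G_e\cap S$ is the preimage in $S$ of $H\cap D_w$. By Lemma \ref{type}, the latter is a maximal elementary subgroup of the exponential $1$-bundle $H$, and $\psi$ maps it into itself. By Corollary \ref{maxel}, $L(H\cap D_w,\psi)$ is separable in $L(H,\psi)$. Its preimage $L(G_e\cap S,s)$ is therefore separable in $L(S,s)\leq_fL(G_Z,s)$. Since $L(G_e,s)$ is a finite union of cosets of this preimage, it is separable in $L(G_Z,s)$.

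All the hypotheses of Proposition \ref{crit} have now been verified.
\end{proof}

Lemma \ref{red} and Theorem \ref{all} show that every group in $\mathcal C$ has property $\mathfrak L$. With Lemma \ref{basic}(i) and the facts quoted from \cite{lor}, this gives the following.

\begin{theorem}\label{classC} If $G\in\mathcal C$ and $\phi:G\to G$ is any monomorphism, then $G_\phi$ is highly residually finite.
\end{theorem}

We can now establish the theorem stated in the introduction.

\begin{theorem} Let $1=G_0\unlhd G_1\unlhd\cdots\unlhd G_r=G$ be a series whose factors belong to $\mathcal C$. If $\phi:G\to G$ is a monomorphism with $\phi(G_i)\leq G_i$ for all $i$, then $G_\phi$ is highly residually finite.
\end{theorem}

\begin{proof} As before, it suffices to show that $L(G,\phi)$ is residually finite, and we induct on $r$. Refine the series so that each factor is finite or free of finite rank. Since every term is topologically embedded, $G$ has a fully invariant subgroup $H$ of finite index in which all the finite factors become trivial. Then $K=H\cap G_{r-1}$ is poly-(finitely generated free), and $H/K$ is a torsion-free group in $\mathcal C$.

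The map induced by $\phi$ on $H/K$ is injective. Indeed, if $x\in H\setminus K$ and $\phi(x)\in K$, then $\phi$ embeds $K\rtimes\langle x\rangle$ in $K$. This is impossible, because the cohomological dimension of a poly-(finitely generated free) group is the number of its nontrivial factors \cite{bieri}. Hence $L(H/K,\phi)$ is residually finite, by property $\mathfrak L$. So is $L(K,\phi)$, by induction, and Lemma \ref{basic}(iv) and (ii) finish the proof.
\end{proof}

The following example shows that Theorem \ref{classC} cannot be obtained from Lorensen's theorem by choosing a better series or passing to a power of $\phi$.

\begin{example}{\rm Let $B=N\rtimes Z$ be an exponential $d$-bundle, where $Z\cong\mathbb Z^d$, and let $F$ be free on $a$ and $b$. The group
$$G=B\ast_Z(Z\times F)$$
is an exponential $d$-bundle with fibre $N\ast F$. Fix $c\in Z$ with $c\neq1$. Define $\phi$ to be the identity on $B$, with $\phi(a)=ac$ and $\phi(b)=b^2$. By the normal form theorem, $\phi$ is a monomorphism. Its image has infinite index, and none of its powers preserves the fibre.

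Take $d=1$, and suppose that some $\phi^k$ with $k>0$ preserves a series with finite, polycyclic or finitely generated free factors. The group $G$ has cohomological dimension $2$ and Euler characteristic $0$, and no subgroup of finite index in it has an infinite cyclic normal subgroup. Hence some fully invariant $H\leq_fG$ admits an epimorphism $\chi:H\to\mathbb Z$ whose kernel is finitely generated, free and invariant under $\phi^k$. Choose $l>0$ with $a^l,c^l\in H$. Applying (\ref{onto}) to the action of $H$ on the Bass--Serre tree of the amalgam, we get $\chi(c^l)\neq0$. As $\phi$ fixes $c$, it follows that $\chi\phi^k=\chi$. But $\chi\phi^k(a^l)=\chi(a^l)+k\chi(c^l)$, a contradiction.}
\end{example}

We end with the question that remains open: is $G_\phi$ residually finite for every monomorphism $\phi$ of every virtually poly-(finitely generated free) group $G$? We do not know the answer even when $G$ is an extension of one nonabelian free group of finite rank by another. Sections 3 to 5 rely on the monodromy being abelian, and a different source of invariant trees seems to be needed in that case.

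\end{document}
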